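\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setlist{nolistsep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\underline{\mathcal{M}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sy}{\mathrel{\mathsf{s}}}
\newcommand{\Syp}{\mathrel{\mathsf{s}_{\mathsf{p}}}}
\newcommand{\Sym}{\mathrel{\mathsf{s}_{\mathsf{m}}}}
\newcommand{\Rl}{\mathrel{\mathsf{r}}}
\newcommand{\Rp}{\mathrel{\mathsf{r}_{\mathsf{p}}}}
\newcommand{\Rm}{\mathrel{\mathsf{r}_{\mathsf{m}}}}
\newcommand{\Yp}{=_{\mathsf{p}}}
\newcommand{\Ym}{=_{\mathsf{m}}}
\newcommand{\Np}{\approx_{\mathsf{p}}}
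\newcommand{\Nm}{\approx_{\mathsf{m}}}
\newcommand{\sims}{\sim_{\mathsf{s}}}
\newcommand{\simy}{\sim_{=}}

\title{\bfseries The Laws of Discrimination\\ \large Completeness, undecidability, and second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Two objects can be alike in many ways. They might satisfy the same formulas; a symmetry might carry one to the other; a symmetry might exchange them and move nothing else. Each such relation is a \emph{grade of discrimination}, and each supplies a version of the Principle of the Identity of Indiscernibles.

The logical study of these grades goes back to Quine \cite{Quine}. It was developed by Ketland \cite{Ketland}, by Caulton and Butterfield \cite{CB}, and by Ladyman, Linnebo and Pettigrew \cite{LLP}. The fullest treatment that I know is Button's \cite{Button}. He isolates twelve grades and determines exactly when one entails another, for arbitrary and for relational signatures, and for arbitrary and for finite structures \cite[Theorems 3.3, 7.1]{Button}.

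That classification concerns one premise, one conclusion and one pair of objects, and so it leaves a good deal open. In relational structures, two grades can jointly entail a third which neither entails alone. Again, the grades which hold between two objects can constrain the grades which hold between two quite different objects. One would like to know \emph{all} the general truths about the grades. This paper determines how far that wish can be met, in three main results.

Call a universal sentence about the twelve grades, with any number of variables, a \emph{law}. Theorem \ref{thm:main} says exactly which finite configurations of the grades can occur, and thereby axiomatises the valid laws in each of Button's four settings. For arbitrary signatures, finitely many axioms in four variables suffice. For relational signatures, no bound on the number of variables suffices. In every case the valid laws are decidable, and Button's diagrams can be read off from the two-object configurations (\S\ref{s:objects}).

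The other two results show that this is where completeness ends. By Theorem \ref{thm:undecidable}, it is undecidable whether every structure which obeys one given law obeys another. And by Theorem \ref{thm:second}, the full first-order theory of the grades is many-one equivalent to the set of validities of \emph{second-order} logic.

Here are my conventions. I work in ZFC. A signature is \emph{relational} if it has no constants or function-symbols. A \emph{symmetry} is an automorphism, and a structure is \emph{rigid} if it has only one. A \emph{graph} has a single relation, which is symmetric and irreflexive. Finite sets are countable. Formulas may contain `$=$' unless they are called \emph{identity-free}, and definitions use no parameters unless I say so. Results from \cite{Button} are numbered as in its arXiv version.

\section{Twelve grades and their patterns}
I begin with the grades. The first is identity, and these are the other eleven.
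\begin{define}
Let $a,b$ be elements of a structure $\M$.
\begin{enumerate}
\item $a\Ym b$ iff $\M\models\phi(a)\leftrightarrow\phi(b)$ for every formula $\phi(x)$; and $a\Yp b$ iff $\M\models\phi(a,b)\leftrightarrow\phi(b,a)$ for every formula $\phi(x,y)$.
\item $\Nm$ and $\Np$ are defined likewise, using only identity-free formulas.
\item $a\approx b$ iff $a$ and $b$ satisfy the same identity-free formulas with parameters.
\item $a\Sym b$ iff some symmetry sends $a$ to $b$; $a\Syp b$ iff some symmetry exchanges them; and $a\Sy b$ iff some symmetry exchanges them and fixes everything else.
\item $a\Rm b$, $a\Rp b$ and $a\Rl b$ iff, respectively, $\Sym$, $\Syp$ and $\Sy$ hold between the classes of $a$ and $b$ in the quotient $\Q=\M/{\approx}$.\footnote{Button defines these three grades using the relativeness correspondences of Casanovas, Dellunde and Jansana \cite{CDJ}. The definitions agree by \cite[Lemma 4.10]{Button}.}
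\end{enumerate}
The eight grades with subscripts are the \emph{lower} grades. Of these, $\Syp,\Sym,\Yp,\Ym$ are \emph{positive}, and $\Rp,\Rm,\Np,\Nm$ are their \emph{negative} counterparts. The \emph{weight} $w(a)$ is the cardinality of the $\approx$-class of $a$.
\end{define}
\noindent I shall use three known facts freely \cite[Lemmas 2.2, 4.3, Theorem 8.5]{Button}. First, $a\approx b$ iff $\phi(a,a)\leftrightarrow\phi(a,b)$ for every identity-free $\phi(x,y)$. Second, $\approx$ is a congruence, and the quotient map preserves identity-free formulas. Third, $\approx$ and $\Rl$ are unaffected by passing to an elementary extension.

\begin{define}
A \emph{pattern} is a non-empty set with eleven binary relations, named after the grades other than identity. The grades of $\M$ form a pattern $\Gr(\M)$. A pattern is \emph{realised} in $\M$ if it is isomorphic to an induced substructure of $\Gr(\M)$. A \emph{law} is a universal sentence, with identity, in the language of patterns. $\M$ \emph{obeys} a sentence of that language if $\Gr(\M)$ satisfies it.
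\end{define}
\noindent To compute grades, I shall use interpretations, whose domains may be assembled from finitely many copies of definable sets.
\begin{lem}\label{lem:transfer}
Let $\M$ be interpreted in a finite disjoint union of structures, with the parts named. Suppose that $a,b\in M$ lie in the same copy and are coded by $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$, where $a_i,b_i$ lie in the $i$th part. (There may be further parts.) If a positive lower grade holds between $a_i$ and $b_i$ in the $i$th part, for each $i$, then it holds between $a$ and $b$ in $\M$.
\end{lem}
\begin{proof}
Symmetries of the parts induce a symmetry of $\M$. Formulas about $\M$ translate into formulas about the union, and these are equivalent to Boolean combinations of formulas about the parts \cite{FV}.
\end{proof}

\section{The laws of the grades}\label{s:laws}
Two auxiliary notions are needed. They describe situations in which a pattern forces an object to have weight one, or (in relational structures) infinite weight.
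\begin{define}
In any pattern, $\sims$ is the least equivalence relation containing $\Rl$ and $\Sym$, and $\simy$ is the least containing $\Rl$ and $\Ym$. An element $b$ is
\begin{enumerate}
\item \emph{solitary} if there are $a,a'$ with $b\Ym a$ and $a\Sy a'$, but not $a\approx a'$;
\item \emph{crowded} if there are $a,a'$ with $b\Ym a\Ym a'$ and $a\sims a'$, but not $a\Sym a'$.
\end{enumerate}
\end{define}
\noindent The \emph{general axioms} are these:
\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
\item Every grade is reflexive and symmetric. Those without the subscript $\mathsf p$ are transitive.
\item $\Sy$ entails $\Syp$ and $\Rl$; $\approx$ entails $\Rl$; and $\Rl$ entails $\Rp$. Each grade with subscript $\mathsf p$ entails the corresponding grade with subscript $\mathsf m$. For either subscript $\mathsf x$, the grade $\mathsf s_{\mathsf x}$ entails $=_{\mathsf x}$ and $\mathsf r_{\mathsf x}$, each of which entails $\approx_{\mathsf x}$.
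\item If $a\Sy a'$ and $aPb$, then $a'Pb$, for $P$ either $\Syp$ or $\Yp$. If $a\Rl a'$ and $aPb$, then $a'Pb$, for $P$ either $\Rp$ or $\Np$.
\item If $b$ is solitary and $b\approx b'$, then $b=b'$.
\end{enumerate}
The \emph{relational axioms} are these:
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item $\approx$ entails $\Sy$.
\item Suppose $a\Rl a'$ and $b\Rl b'$. If $a\Syp b$ and $a'\Sym b'$, then $a'\Syp b'$. If $a\Yp b$ and $a'\Ym b'$, then $a'\Yp b'$.
\item Suppose $a$ and $b$ are solitary. If $a\Rl b$, then $a\Sy b$. If $a\sims b$, then $a\Sym b$. If $a\simy b$, then $a\Ym b$.
\item If $a$ and $b$ are crowded and $a\simy b$, then $a\Ym b$.
\end{enumerate}
Finally, there is the \emph{finitary axiom}:
\begin{enumerate}[label=(F),leftmargin=3.5em]
\item $\Yp,\Ym,\Np,\Nm$ coincide respectively with $\Syp,\Sym,\Rp,\Rm$.
\end{enumerate}
Each auxiliary notion asserts the existence of a finite configuration, and occurs only in antecedents. So each axiom amounts to a set of laws. The general axioms amount to finitely many laws in four variables, whilst (R3) and (R4) have instances for chains of every length.

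My first main result is that nothing is missing from these lists.
\begin{thm}[Completeness]\label{thm:main}
Let $X$ be a finite pattern.
\begin{enumerate}
\item $X$ is realised in some structure iff it satisfies (G1)--(G4). The structure can be taken to be a countable graph expanded by one unary function.
\item $X$ is realised in some relational structure iff it satisfies (G1)--(G4) and (R1)--(R4). The structure can be taken to be a graph. It can be taken to be countable iff no element of $X$ is crowded.
\item In either case, the structure can be taken to be finite iff $X$ also satisfies (F).
\end{enumerate}
Hence a law is obeyed throughout one of these classes of structures iff it follows logically from the corresponding axioms. The equivalence in (1) also holds for infinite patterns.
\end{thm}
\noindent The claim about laws follows because a pattern which falsifies a law has a finite subpattern which does so. In this section I prove that the conditions are necessary; sufficiency is proved in \S\ref{s:realising}.

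In general $\approx$ is not definable \cite[\S7]{Button}. The key observation is that it is definable wherever it differs from $\Rl$.
\begin{lem}\label{lem:define}
Suppose $a\Rl a'$ but $a\not\approx a'$ in $\M$. There is an identity-free $\epsilon(x,y)$ such that, whenever $b\Nm a$, the formula $\epsilon(b,y)$ defines the $\approx$-class of $b$, both in $\M$ and in its elementary extensions.
\end{lem}
\begin{proof}
Choose an identity-free $\phi$ with $\phi(a,a)\wedge\neg\phi(a,a')$, and put
\[\epsilon(x,y):=\forall z\,(\phi(x,z)\leftrightarrow\phi(y,z)).\]
Certainly $x\approx y$ implies $\epsilon(x,y)$. Let $c\not\approx a$, and apply the transposition of the classes of $a$ and $a'$. If $c\approx a'$, we obtain $\phi(c,a')$, so that $\epsilon(a,c)$ fails. Otherwise we obtain $\phi(c,a)\leftrightarrow\phi(c,a')$, and again $\epsilon(a,c)$ fails. Hence $a$ satisfies
\[\forall y\,(\epsilon(x,y)\rightarrow(\psi(x,x)\leftrightarrow\psi(x,y)))\]
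for every identity-free $\psi$. So does $b$, in any elementary extension.
\end{proof}

\begin{lem}\label{lem:sound}
Every structure obeys (G1)--(G4). Relational structures obey (R1)--(R4), and have no crowded elements if they are countable. Finite structures obey (F).
\end{lem}
\begin{proof}
(G1), (G2), (R1) and (F) are in \cite[Theorems 3.3, 5.1, 7.1]{Button}.

(G3). Let $a\Sy a'$ and $aPb$. If $b\in\{a,a'\}$, use (G1) and (G2). Otherwise apply the transposition of $a$ and $a'$. For the second half, argue likewise in $\Q$.

(G4). Let $a,a'$ witness that $b$ is solitary. If $c\approx a$ and $c\neq a$, then the transposition of $a$ and $a'$ fixes $c$, giving $c\approx a'$, which is absurd. So $w(a)=1$. By Lemma \ref{lem:define}, and since $a\Ym b$, we have $w(b)=1$. This remains so in elementary extensions.

Now let $\M$ be relational. Then every permutation of $M$ which induces a symmetry of $\Q$ is a symmetry. Consequently:
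\begin{enumerate}[label=(\alph*)]
\item If $a\Rl b$ and $w(a)=w(b)$, then some symmetry exchanges $a$ and $b$, and moves nothing outside their $\approx$-classes.
\item If $a\sims b$, then some symmetry sends $a$ into the $\Rl$-class of $b$, by induction along a chain. So, by (a), $a\Sym b$ iff $w(a)=w(b)$.
\end{enumerate}
Fix an elementary extension $\N$ in which finite tuples of the same type are linked by symmetries, and in which all infinite sets definable with parameters have the same size. (If $\M$ is infinite, a special model will do \cite[\S10.4]{Hodges}.) In $\N$, the relations $\Yp,\Ym,\simy$ coincide with $\Syp,\Sym,\sims$.

(R2). Let $\pi$ exchange $a$ and $b$, and let $a'\Sym b'$, so that $w(a')=w(b')$. If $a'\Rl b'$, use (a). Otherwise, (a) provides symmetries with disjoint supports, one exchanging $\pi(a')$ with $b'$, the other exchanging $\pi(b')$ with $a'$. Following $\pi$ by these exchanges $a'$ and $b'$. The second half of (R2) is the first half, applied in $\N$.

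(R3). Solitary elements of $\M$ have weight one in both $\M$ and $\N$. Apply (a) and (b) in $\M$, and (b) in $\N$.

(R4). Let $a,a'$ witness that $b$ is crowded. By (b), $w(a)\neq w(a')$, and the $\Rl$-class of $a$ contains an element of weight $w(a')$. So Lemma \ref{lem:define} applies, and one formula defines the $\approx$-classes of $a$, $a'$ and $b$. These elements have the same type, so if one weight were finite then all would be equal. Thus all three are infinite, and $\M$ is uncountable. It follows that all crowded elements of $\M$ have the same weight in $\N$. Now apply (b) in $\N$.
\end{proof}

\section{Realising patterns}\label{s:realising}
I first realise the positive lower grades on their own. Call a structure \emph{plain} if its signature consists of binary predicates, one of which is interpreted as identity. In a plain structure, each negative lower grade equals its positive counterpart.

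\begin{lem}\label{lem:square}
Let $m\subseteq m'$ be equivalence relations on a non-empty set $Y$. Let $p\subseteq p'$ be reflexive, symmetric relations on $Y$, with $p\subseteq m$ and $p'\subseteq m'$. Then there is a plain $\K$, with $Y\subseteq K$, in which $\Syp,\Sym,\Yp,\Ym$ restrict to $p,m,p',m'$, and in which every union of $m'$-classes is the intersection of $Y$ with a definable set. If $Y$ is finite, then $\K$ is countable and has a finite signature. If also $p=p'$ and $m=m'$, then $\K$ is finite.
\end{lem}
\begin{proof}
Give a product of plain structures the predicates of each factor, pulled back along the relevant coordinate, and a predicate for identity. \emph{A positive lower grade holds in the product iff it holds in every coordinate.} For the symmetries of the product are exactly the coordinatewise ones. As for $\Yp$ and $\Ym$, each factor is interpreted in the product; conversely, any one formula mentions finitely many factors, the others merge into a pure set, and Lemma \ref{lem:transfer} applies.

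I use four kinds of factor, each with a predicate for identity. $\mathcal U$ is the directed graph with two points and a single loop. $\mathcal H$ is the union of two disjoint directed triangles. Choose $h_1\neq h_3$ in one triangle and $h_2$ in the other. These three points are $\Sym$-related, and $h_1\Syp h_2\Syp h_3$, but not $h_1\Yp h_3$.\footnote{For such failures of transitivity, see \cite{LLP} and \cite[Theorem 5.1]{Button}.}

For $\mathcal A$ either $\mathcal U$ or $\mathcal H$, form $\mathcal A^\circ$ by deleting the arrows and attaching a new linear order to each $(u,v)\in A^2$. Two predicates link its points to $u$ and to $v$. The order has type $\omega$ if there was an arrow from $u$ to $v$, and type $\omega+\mathbb Z$ otherwise. The symmetries of $\mathcal A^\circ$ induce exactly the symmetries of $\mathcal A$. But $\mathcal A^\circ$ has an elementary extension in which every attached order has type $\omega+\mathbb Z$, so all points of $A$ are $\Yp$-related in $\mathcal A^\circ$.

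Let $\K$ be the product of the following factors, with $Y$ embedded as indicated:
\begin{enumerate}
\item the pure set $Y$, with the identity map;
\item a copy of $\mathcal U$ for each union of $m'$-classes, and a copy of $\mathcal U^\circ$ for each $m$-class, that set going to one of the two points and its complement to the other;
\item a copy of $\mathcal H$ for each $(y,z)\notin p'$, and a copy of $\mathcal H^\circ$ for each $(y,z)\notin p$, with $y$ going to $h_1$, $z$ to $h_3$, and everything else to $h_2$.
\end{enumerate}
On $Y$, the four grades are $p\cap p'\cap m\cap m'$, $m\cap m'$, $p'\cap m'$ and $m'$, as required. The copies of $\mathcal U$ supply the definable sets. If $p=p'$ and $m=m'$, omit the copies of $\mathcal U^\circ$ and $\mathcal H^\circ$.
\end{proof}

The plan is to use this lemma twice, obtaining $\K^-$ for the negative grades and $\K^+$ for the positive grades, and then to conceal $\K^+$ from the identity-free formulas.

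Both constructions will \emph{inflate} a plain structure $\T$. That is, they replace each $t\in T$ by a non-empty set, its \emph{fibre}; they pull back all the predicates of $\T$; and they add a predicate $E$ for an equivalence relation which refines the fibres. In an inflation:
\begin{enumerate}[label=(I\arabic*),leftmargin=3.5em]
\item $\approx$ is $E$, so the negative lower grades are their positive counterparts in the quotient.
\item Points in the same fibre are $\Rl$-related. A point whose fibre contains at least two $E$-classes is not $\Rl$-related to anything outside that fibre.
\end{enumerate}
Both facts survive the addition of a function whose values all lie in a single fibre consisting of one $E$-class, since such a function is constant on the quotient.

\begin{lem}\label{lem:general}
Every pattern $X$ satisfying (G1)--(G4) is realised in an inflation expanded by one unary function. If $X$ is finite, this structure is countable and has a finite signature; if $X$ also satisfies (F), it is finite.
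\end{lem}
\begin{proof}
By (G1)--(G3), the negative lower grades are well defined on $X/{\Rl}$, and the positive lower grades on $X/{\Sy}$. Apply Lemma \ref{lem:square} to each, obtaining $\K^-$ and $\K^+$. Write $x^-\in K^-$ and $x^+\in K^+$ for the classes of $x$. Choose a definable $D\subseteq K^+$ such that $x^+\in D$ iff $x$ is solitary. Put $B=X/{\approx}$.

Let $\T$ be the disjoint union of $\K^-$, $\K^+$ (in disjoint signatures) and a point $*$, with a predicate for identity. The fibre over $v\in K^+$ is $\{v\}$. The fibre over $*$ is a single $E$-class $\{\hat v: v\in K^+\}$. The fibre over $u\in K^-$ is $\{u\}\times K^+\times B\times X$, and for distinct points of this fibre,
\[(u,v,\beta,\xi)\mathrel E(u,v',\beta',\xi')\quad\text{iff}\quad \beta=\beta'\text{ and }v,v'\notin D.\]
Form $\M$ by adding the function $f(u,v,\beta,\xi)=f(v)=f(\hat v)=\hat v$. I claim that $j(x)=(x^-,x^+,x/{\approx},x)$ embeds $X$ in $\Gr(\M)$. Let $x\neq y$.

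\emph{The grades $\approx$ and $\Rl$.} By (I1), $j(x)\approx j(y)$ iff $x\approx y$ and neither is solitary. By (G4), this is just $x\approx y$. If $x^-\neq y^-$ then $|B|\geq2$; so (I2) shows that $j(x)\Rl j(y)$ iff $x\Rl y$.

\emph{The grade $\Sy$.} If $x\Sy y$, then $x^-=y^-$ and $x^+=y^+$. Moreover, either $x\approx y$, or both are solitary and their images have singleton $E$-classes. Either way, the transposition of $j(x)$ and $j(y)$ preserves the predicates and $f$. Conversely, if the transposition preserves $f$, then $x^+=y^+$.

\emph{The positive lower grades.} $\M$ is interpreted in the union of $\K^-$, $\K^+$ and the pure sets $B$ and $X$. If $xPy$, then $x^+Py^+$, and also $x^-Py^-$ by (G2). So $j(x)Pj(y)$ by Lemma \ref{lem:transfer}. Conversely, $\K^+$ is definable in $\M$, and $x^+$ is the unique $v\in K^+$ with $f(v)=f(j(x))$. So $j(x)Pj(y)$ implies $x^+Py^+$, and hence $xPy$.

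\emph{The negative lower grades.} The part of $\Q$ over $K^-$ has the form $K^-\times Z$. Since $f$ has become constant, $\Q$ is interpreted in the union of $\K^-$, the \emph{pure} set $Z$, and $\K^+$; and $\K^-$ is interpreted in $\Q$. By (I1) and Lemma \ref{lem:transfer}, a negative lower grade holds between $j(x)$ and $j(y)$ iff it holds between $x^-$ and $y^-$.

The claims about size follow from Lemma \ref{lem:square}.
\end{proof}

Without functions, the only place to conceal $\K^+$ is in the weights. The relational axioms are what we need in order to choose them.

\begin{lem}\label{lem:relational}
Every finite pattern $X$ satisfying (G1)--(G4) and (R1)--(R4) is realised in an inflation with a finite signature. This is countable if nothing in $X$ is crowded, and finite if $X$ satisfies (F).
\end{lem}
\begin{proof}
The solitary elements and the crowded elements each form a union of $\Ym$-classes. These sets are disjoint, by the second clause of (R3). Define $w$ on $X$ by assigning $1$ to the solitary elements, distinct infinite cardinals to the $\Sym$-classes of crowded elements, and distinct integers greater than $|X|$ to the remaining $\Ym$-classes. Put $\bar w=\min(w,\aleph_0)$. Then:
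\begin{equation}\label{eq:m}
\begin{aligned}
x\Sym y&\quad\text{iff}\quad x\sims y\text{ and }w(x)=w(y)\\
x\Ym y&\quad\text{iff}\quad x\simy y\text{ and }\bar w(x)=\bar w(y).
\end{aligned}
\end{equation}
Left-to-right is immediate. For right-to-left, use (R3) if the elements are solitary, and use the choice of $w$ and (R4) if they are crowded. In the remaining case, $x\Ym y$ by the choice of $w$; and if $x\sims y$ then $x\Sym y$, since $x$ is not crowded.

Take $\K^-$ as before. On $X/{\Rl}$, let $p,m,p',m'$ be the images of $\Syp,\sims,\Yp,\simy$. Apply Lemma \ref{lem:square} to obtain $\K^+$, and write $x^+$ for the $\Rl$-class of $x$ in $K^+$. From (\ref{eq:m}) and (R2):
\begin{equation}\label{eq:p}
\begin{aligned}
x\Syp y&\quad\text{iff}\quad (x^+,y^+)\in p\text{ and }w(x)=w(y)\\
x\Yp y&\quad\text{iff}\quad (x^+,y^+)\in p'\text{ and }\bar w(x)=\bar w(y).
\end{aligned}
\end{equation}
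By (R1) and (G4), we can enlarge each class $x/{\approx}$ to size exactly $w(x)$. Call the resulting equivalence structure $\mathcal F$. In $\mathcal F$, elements with equal $w$ are $\Syp$-related, and elements with equal $\bar w$ are $\Yp$-related.

Let $T$ consist of $K^-\times K^+$ together with a \emph{marker} $(R,v,v')$ for each predicate $R$ of $\K^+$ and all $v,v'\in K^+$. The predicates of $\T$ are identity; those of $\K^-$, pulled back along the first coordinate; and, for each $R$, two predicates linking $(R,v,v')$ to the points with second coordinate $v$ and $v'$ respectively. Thus $\T$ treats $K^+$ as a pure set. Inflate $\T$ to $\M$ as follows. The fibre over $(u,v)$ is a copy of $\mathcal F$. The fibre over $(R,v,v')$ is one $E$-class, of size two if $\K^+\models R(v,v')$ and of size one otherwise. Put $j(x)=(x^-,x^+,x)$, so that $j(x)$ has weight $w(x)$.

The grades $\approx$ and $\Rl$ are correct by (I1) and (I2), as before. In a relational structure, $a\Sy b$ iff either $a\approx b$, or $a\Rl b$ and both have weight one. The same holds in $X$, by (R1), (R3) and the definition of `solitary'. So $\Sy$ is correct.

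$\Q$ is interpreted in the union of $\K^-$ with the pure sets $K^+$ and $X/{\approx}$, and it interprets $\K^-$. So the negative lower grades are correct.

Finally, $\M$ is interpreted in the union of $\K^-$, $\K^+$ and $\mathcal F$, so $j$ preserves the positive lower grades. Conversely, $\M$ interprets $\K^+$ through the second coordinate, by counting the markers' fibres. Also, $\Sym$-related elements of $\M$ have equal $w$, and $\Ym$-related elements have equal $\bar w$. So $j$ reflects these grades, by (\ref{eq:m}) and (\ref{eq:p}).

If nothing is crowded, $\mathcal F$ is finite and $\M$ is countable. Under (F), nothing is crowded, and $\K^-$ and $\K^+$ are finite.
\end{proof}

\begin{lem}\label{lem:graph}
For finite $X$, the predicates in Lemmas \ref{lem:general} and \ref{lem:relational} can be replaced by a single graph relation, preserving finiteness and countability.
\end{lem}
\begin{proof}
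Let $R_1,\dots,R_k$ be the predicates of $\T$. Start with the vertices $T$ and no edges. For each $(t,t')\in R_i$, add a path $t,c,d,t'$ with $c,d$ new. Attach a pendant path of length $2i$ to $c$, one of length $2i+1$ to $d$, and one of length $1$ to each $t\in T$. Since identity is among the $R_i$, the attachment points are exactly the vertices of degree at least three. So $\T$ is definable in this graph, and the graph is interpreted in $\T$. The pendant paths also prevent any transposition from being a symmetry. Hence, for any two vertices, some third vertex is adjacent to just one of them.

Form $\M'$ by replacing each $t\in T$ with its fibre, whose points inherit the neighbours of $t$. Join two points of one fibre iff they are not $E$-related. Treat each new vertex as a singleton fibre and $E$-class, and let $f$, if present, fix it.

In $\M'$, we have $aEb$ iff $a$ and $b$ have the same neighbours. And $a,b$ share a fibre iff they have the same neighbours outside their two $E$-classes. So $\approx$ is still $E$, it has an identity-free definition, and points in distinct fibres are not $\Rl$-related. Within a fibre, $\Sy$ and $\Rl$ are as in $\M$. Moreover, $\M$ and $\M'$ are interpreted in each other, with the points of $M$ coding themselves, and so are their quotients. By Lemma \ref{lem:transfer}, the lower grades on $M$ are unchanged.
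\end{proof}
\noindent This completes the proof of Theorem \ref{thm:main}.

\section{How many objects does a law need?}\label{s:objects}
The \emph{profile} of two distinct objects is the set of grades which hold between them. A profile must be closed under the entailments in Button's diagrams. We can now see when that is enough.
\begin{thm}[Two objects]\label{thm:profiles}
The numbers of profiles are as follows:
\begin{center}
\begin{tabular}{lcc}
Structures & Permitted by the diagram & Realised\\\hline
all & 34 & 34\\
finite & 14 & 14\\
relational & 28 & 25\\
finite relational & 11 & 10
\end{tabular}
\end{center}
The missing profiles are exactly those which violate one of the laws
\[(a\Rl b\wedge a\Sym b)\rightarrow a\Syp b,\qquad (a\Rl b\wedge a\Ym b)\rightarrow a\Yp b.\]
\end{thm}
\begin{proof}
On two points, (G3) and (G4) follow from (G1) and (G2). The lower grades form a cube under entailment, and this has twenty closed subsets. These are the profiles without $\Rl$, and they satisfy the relational axioms trivially. If $\Rl$ holds, so do all the negative lower grades. The positive ones then admit six choices, $\Sy$ gives a seventh, and $\approx$ is optional. This yields $20+14$ profiles.

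In the relational case, (R1) reduces those fourteen to eight. On two points, (R2) amounts to the displayed laws, which exclude three more. The remaining five satisfy (R3) and (R4).

Under (F) the cube collapses to a square. The same count gives $6+8$ profiles in general, $6+5$ given (R1), and $6+4$ given all the relational axioms.
\end{proof}
\noindent Two objects do not, however, tell the whole story.
\begin{thm}[Many objects]\label{thm:variables}
\leavevmode
\begin{enumerate}
\item The laws of all structures can be axiomatised by laws in four variables, but not by laws in three.
\item The laws of relational structures cannot be axiomatised by laws in any bounded number of variables. So they are not finitely axiomatisable.
\item Both sets of laws are co-NP-complete.
\end{enumerate}
The same holds when attention is restricted to finite structures.
\end{thm}
\begin{proof}
(1). On $\{a,a',b,b'\}$, let every lower grade be universal. Let $\Sy$ and $\Rl$ have the classes $\{a,a'\}$ and $\{b,b'\}$, and let $\{b,b'\}$ be the only non-trivial $\approx$-class. This violates (G4), but every proper subpattern satisfies (G1)--(G4) and (F).

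(2). For $n\geq2$, take the pattern whose $\Rl$-classes are
\[\{a,a',y_0\},\ \{x_1,y_1\},\ \dots,\ \{x_{n-1},y_{n-1}\},\ \{x_n,b,b'\}.\]
Let $\approx$ be identity, and let the non-trivial $\Sy$-classes be $\{a,a'\}$ and $\{b,b'\}$. Let each positive lower grade have those two classes and the classes $\{y_{i-1},x_i\}$. Let the negative lower grades be universal. Then $a$ and $b$ violate (R3). Deleting any point either breaks the chain from $a$ to $b$, or leaves one end without solitary elements. So every proper subpattern satisfies all the axioms, and is realised in a finite graph.

(3). To refute a law, guess a pattern no larger than its number of variables, together with a falsifying assignment, and check the axioms in polynomial time. For hardness, replace the atoms of a propositional formula by equations between distinct variables.
\end{proof}

\section{Entailments between laws}\label{s:undecidable}
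A criterion of identity, such as $\forall x\forall y\,(x\Np y\rightarrow x=y)$, is a law which only some structures obey. Anyone who accepts a law will want to know which further laws it commits her to. Theorem \ref{thm:main} does not settle this, because realising a pattern adds objects, and these may break the law. In fact no algorithm settles it.

\begin{thm}[Undecidability]\label{thm:undecidable}
For each of the four classes of structures in Theorem \ref{thm:profiles}, there is a law $\alpha$ such that it is undecidable, given a law $\beta$, whether every structure in the class which obeys $\alpha$ obeys $\beta$.
\end{thm}

I shall use one family of structures both here and in \S\ref{s:second}. Let $C$ be a set of at least six \emph{cells}. The directed \emph{shift graph} $\vec\Sigma(C)$ has as vertices the ordered pairs of distinct cells, with an arrow from $(x,y)$ to $(y,z)$ whenever $z\neq x$. Let $\Sigma(C)$ be its underlying graph. Any two non-adjacent vertices are exchanged by a permutation of $C$, whereas adjacent vertices are discerned by the arrow. So in $\vec\Sigma(C)$, \emph{adjacency is exactly the failure of} $\Np$.

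Distinct vertices have distinct neighbourhoods. We can therefore \emph{weight} $\vec\Sigma(C)$ as we please, by replacing each vertex with a $\approx$-class of the desired size and pulling back the arrow.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Fix a finitely presented group $G$ with generators $g_1,\dots,g_k$. Let $W_n(x)$ be the existential formula saying that $x$ has weight at least $n$. Write $V$ for $W_{2k+2}$, and define $F_i(x,y)$ as
\[V(x)\wedge V(y)\wedge\exists p\,\exists q\,\bigl(x\not\Np p\wedge p\not\Np q\wedge q\not\Np y\wedge W_{i+1}(p)\wedge W_{2k+2-i}(q)\bigr).\]
For a non-empty word $u$, let $F_u$ be the corresponding composite, using converses for inverses. All these formulas are existential and respect $\approx$. So the following are laws:
\begin{enumerate}[leftmargin=3em]
\item[$\alpha$:] Any two elements of $V$ are $\Sym$-related; each $F_i$ induces a partial injection on $\approx$-classes; and $F_\rho(x,y)$ implies $x\approx y$, for each relator $\rho$.
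\item[$\beta_u$:] If $x$ is in the domain and range of every $F_i$, and $F_u(x,y)$, then $x\approx y$.
\end{enumerate}
Suppose $\M$ obeys $\alpha$ but not $\beta_u$. Symmetries preserve the $F_i$ and act transitively on $V$, so the $F_i$ induce permutations of $V/{\approx}$. These define an action of $G$ in which $u$ acts non-trivially. So $u$ survives in a quotient of $G$, and in a finite quotient if $\M$ is finite.

Conversely, let $u$ survive in a quotient $H$. Take cells $h^0$, $h^1$ and $c_{h,i}$, for $h\in H$ and $1\leq i\leq k$. Weight the directed shift graph by
\[w(h^0,h^1)=2k+2,\qquad w(h^1,c_{h,i})=i+1,\qquad w(c_{h,i},(hg_i)^0)=2k+2-i,\]
giving every other vertex weight one. Then $V/{\approx}$ is a copy of $H$. The witnesses $p,q$ for $F_i$ must lie over the two displayed vertices containing some one cell $c_{h,j}$. Their weights sum to $2k+3$, as do the two thresholds, so $w(p)=i+1$. Hence $F_i$ is right multiplication by $g_i$. Left multiplication makes the symmetries transitive on $V$. So this relational structure obeys $\alpha$ but not $\beta_u$, and it is finite if $H$ is.

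It remains to choose $G$. For the unrestricted classes, take a group with undecidable word problem \cite{Novikov,Boone}. For the finite classes, take a finitely presented group in which it is undecidable whether a word survives in some finite quotient. One exists by Slobodskoi's theorem \cite{Slobodskoi}, in the form given in \cite[Theorem 2.1]{BW}.
\end{proof}

\section{The first-order theory of the grades}\label{s:second}
The first-order sentences obeyed by all finite structures form a co-recursively enumerable set. By Theorem \ref{thm:undecidable}, then, they have no recursive axiomatisation. One might hope for better when infinite structures are admitted. But the situation is far worse.

\begin{thm}[The first-order theory]\label{thm:second}
The following sets are many-one equivalent:
\begin{enumerate}
\item the first-order sentences about the grades which every structure obeys;
\item those which every relational structure obeys;
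\item the valid sentences of second-order logic, with its full semantics.
\end{enumerate}
\end{thm}
\noindent The proof has two steps. Rigidity can simulate second-order logic; and a first-order sentence about the grades can force a graph to be rigid. The idea of the first step is not new, but I prove it in the effective form that I need.\footnote{Shelah \cite{Shelah} showed how complicated the class of cardinalities of rigid models of a sentence can be, and essentially characterised these classes. Compare V\"a\"an\"anen \cite{Vaananen} on the isomorphism quantifier. The two-point switches below are a familiar device; see e.g.\ Gurevich and Shelah \cite{GS}.}

\begin{lem}\label{lem:rigid}
From a second-order sentence $\sigma$, one can compute a first-order sentence $\theta$, whose models are all infinite graphs, such that $\sigma$ has a model iff $\theta$ has a rigid model.
\end{lem}
\begin{proof}
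A \emph{system} is a set $I$ with a set of \emph{constraints} $(U,A)$, where $U\subseteq I$ and $A$ is a non-empty family of subsets of $U$ closed under symmetric difference. A \emph{solution} is an $x\subseteq I$ with $x\cap U\in A$ for each constraint. The system is \emph{tight} if its only solution is empty. Here are two examples.
\begin{enumerate}[label=(\alph*)]
\item $I=\omega$. The constraints say that $0\notin x$, and that $n\in x$ iff $n+1\in x$.
\item $I$ is the tree $\gamma^{<\delta}$, for an ordinal $\gamma>0$ and a limit ordinal $\delta$. For each $\xi<\eta<\delta$, a constraint says that $x$ is finite on levels $\xi$ and $\eta$, and that a node on level $\xi$ is in $x$ iff an odd number of its extensions on level $\eta$ are. For each $b:\delta\to\gamma$, a constraint says that $\{\xi: b{\restriction}\xi\in x\}$ is bounded in $\delta$.
\end{enumerate}
Clearly (a) is tight. For (b), let $x$ be a non-empty solution. Each node of $x$ has an extension in $x$ on every later level. If $\delta$ has countable cofinality, we can therefore build a branch meeting $x$ unboundedly. Otherwise the finite, non-decreasing sizes of the levels of $x$ are eventually constant. From then on extensions within $x$ are unique, and they cohere into such a branch. Either way a constraint fails, so (b) is tight.

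Fix a finite fragment $\mathsf Z$ of ZFC which proves this, together with the basic facts about sequences, ranks and well-orderings. Let $\N\models\mathsf Z$. An \emph{external solution} to a system in $\N$ is any set $x$ of $\N$-members of $I$ such that each $x\cap U$ is the extension of an $\N$-member of $A$. Suppose that no system which $\N$ regards as tight has a non-empty external solution. I claim that $\N$ is isomorphic to a transitive set closed under subsets.

By (a), $\N$ has no non-standard natural numbers. Next, let $\delta$ be a limit ordinal in the well-founded part of $\N$, and let $c$ be a $\delta$-sequence of $\N$-ordinals below $\gamma$, whose proper initial segments are all in $\N$. If $c$ were not in $\N$, those segments would form an external solution to (b): the ones lying along a branch $b$ of $\N$ are determined by the first ordinal at which $b$ and $c$ differ. So $c$ is in $\N$. Taking $\delta=\omega$ shows that there is no descending sequence of $\N$-ordinals, so we may assume that $\N$ is transitive. Taking $\gamma=2$ shows, by induction, that $\N$ contains every subset of each of its ordinals. Since $\N$ can well-order each of its sets, the claim follows.

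Now let $\theta_0$ describe a model $\N$ of $\mathsf Z+{}$`$\sigma$ has a model', together with the following disjoint additions for each system which $\N$ regards as tight, and nothing else. There are two points over each $i\in I$. Over each constraint $(U,A)$ there is a non-empty set of points, each selecting one of the two points over every $i\in U$. Distinct points over a constraint make distinct selections; the set on which any two selections differ belongs to $A$; and switching a selection on any member of $A$ yields another. Finitely many predicates record the selections, and link each added point to its system and its index or constraint.

The symmetries which fix $\N$ pointwise correspond exactly to choices of an external solution for each system: the solution says which pairs to switch. So in a rigid model of $\theta_0$ the claim applies, and $\sigma$ really has a model. Conversely, if $\sigma$ has a model, reflection provides a suitable $\N=V_\lambda$. Use the characteristic functions of the members of $A$ as the selections. Since $V_\lambda$ is rigid and is correct about tightness, the result is rigid.

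Finally, the structures of a finite signature with more than one element are uniformly bi-interpretable with a finitely axiomatisable class of graphs \cite[Theorem 5.5.1]{Hodges}. Bi-interpretation preserves rigidity and infinity, so let $\theta$ be the translation of $\theta_0$.
\end{proof}

For the second step, I need to talk about graphs of the form $\Sigma(C_0)\sqcup\Sigma(C_1)$ in first-order terms. Each component has diameter three, so sharing a component is definable. Two distinct vertices of $\Sigma(C)$ have $0$, $1$, $2$ or $|C|-3\geq3$ common neighbours, according as they are reverses of each other, adjacent, disjoint, or agree in one coordinate. This has two consequences.

First, the reverse $e^*$ of a vertex $e$ is definable from $e$. So is the map $\tau_e$ induced by transposing the two cells of $e$. For $\tau_e$ exchanges $e$ and $e^*$; it sends a neighbour $u$ of $e$ to the reverse of the common neighbour of $u$ and $e$; it treats neighbours of $e^*$ likewise; and it fixes everything else.

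Second, call the rows $\{(x,y):y\neq x\}$ and the columns $\{(y,x):y\neq x\}$ \emph{lines}. Each line is uniformly definable from any two of its vertices. Two lines in a component are of the same kind iff a third meets both, and the column of $x$ misses just one row, namely that of $x$. So, given parameters for a row in each component, we can define the cells (as rows) and both coordinates of each vertex. A formula in these parameters can then say, of an \emph{arbitrary} graph, that this recipe gives an isomorphism with some $\Sigma(C_0)\sqcup\Sigma(C_1)$. Since arrows distinguish rows from columns, we also see that every symmetry of $\vec\Sigma(C)$ comes from a permutation of $C$.

The following are therefore first-order conditions on $\Gr(\M)$, with parameters that will eventually be existentially quantified. The graph in (ii) is well defined by (G3).
\begin{enumerate}[label=(\roman*),leftmargin=3em]
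\item All objects are $\Nm$-related.
\item The graph of $\not\Np$ on the $\Rl$-classes is $\Sigma(C_0)\sqcup\Sigma(C_1)$.
\item All objects over $\Sigma(C_0)$ are $\Rm$-related.
\item For some $e\in\Sigma(C_0)$: some member of $e$ is $\Sym$-related to a member of $e^*$; and whenever members of $\Rl$-classes $u$ and $v$ are $\Sym$-related, $v\in\{u,\tau_e(u)\}$.
\end{enumerate}
We know nothing about the signature of $\M$, which might contain much that the grades do not reveal. The point of these conditions is that they leave such hidden structure no room to obstruct a symmetry.

\begin{lem}\label{lem:force}
Suppose $\M$ obeys (i)--(iv). Let $g$ be a permutation of $C_1$ such that $u$ and $g(u)$ contain equally many $\approx$-classes, for each $u\in\Sigma(C_1)$. Then some symmetry of $\Q$ induces $g$ on $\Sigma(C_1)$ and is the identity over $\Sigma(C_0)$.
\end{lem}
\begin{proof}
\emph{Transpositions on $C_0$.} By (iv), some symmetry of $\M$ sends $e$ to $e^*$, and sends each $u$ to $u$ or $\tau_e(u)$. It must then send $e^*$ to $e$. Since $e$ and $e^*$ have no common neighbour, it moves all their neighbours. So it induces $\tau_e$. Conjugating, by (iii), every $\tau_d$ with $d\in\Sigma(C_0)$ is induced by a symmetry of $\Q$. From now on work in $\Q$, where every transposition inside an $\Rl$-class is a symmetry.

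\emph{Definability.} Fix $a$ over $(x,y)\in\Sigma(C_0)$. The objects $b\not\Np a$ lie over vertices $(y,z)$ or $(z,x)$. Using the symmetries just mentioned, they form at most two orbits under the stabiliser of $a$. So there are identity-free $\phi_1,\phi_2$ such that
\[\delta(v,v'):=\bigvee_{i=1,2}\neg(\phi_i(v,v')\leftrightarrow\phi_i(v',v))\]
holds of $(a,b)$ iff $a\not\Np b$. Thus $a$ satisfies $\forall v'(\neg\delta(v,v')\rightarrow(\psi(v,v')\leftrightarrow\psi(v',v)))$ for each identity-free $\psi$. By (i), everything does; so $\delta$ defines $\not\Np$. Having the same $\delta$-neighbours then defines $\Rl$.

Either $\Rl$ is identity on $\Q$, or Lemma \ref{lem:define} applies to every object, by (i). Either way, identity on $\Q$ has an identity-free definition. Hence all elements of $\Q$ have the same type, even with identity. In particular, the $\Rl$-classes of $\Q$ are all infinite or all of one finite size.

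\emph{Transfer to $C_1$.} Consider this property of a vertex $d$:
\begin{enumerate}[leftmargin=3em]
\item[($*$)] If finite tuples $\bar a$ and $\bar b$ have the same pattern of repetitions, and $\tau_d$ sends the $\Rl$-class of each $a_i$ to that of $b_i$, then $\bar a$ and $\bar b$ have the same type.
\end{enumerate}
This holds for $d\in\Sigma(C_0)$: apply a symmetry inducing $\tau_d$, then adjust by transpositions inside $\Rl$-classes. But ($*$) is expressed by a set of formulas in any one member of $d$. So it holds for every $d$.

Finally, let $\hat g$ be any permutation of $\Q$ which induces $g$ on $\Sigma(C_1)$ and is the identity over $\Sigma(C_0)$; one exists by hypothesis. Given $\bar a$, write $g$, on the finitely many cells involved, as a non-empty product of transpositions. Since the $\Rl$-classes are all infinite or all of one size, we can pass from $\bar a$ to $\hat g(\bar a)$ by finitely many steps of the kind in ($*$). So $\hat g$ is a symmetry.
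\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For limit $\lambda>\omega$, the set $V_\lambda$ computes the grades of its structures correctly. So a sentence is obeyed by all (relational) structures iff every such $V_\lambda$ says that it is. These $V_\lambda$ are characterised, up to isomorphism, by a second-order sentence. Hence (1) and (2) reduce to (3).

For the converse, take $\theta$ as in Lemma \ref{lem:rigid}. In each case it suffices to compute a sentence which some structure of the relevant kind obeys iff $\theta$ has a rigid model.

\emph{Relational signatures.} Add these conditions to (i)--(iv):
\begin{enumerate}[leftmargin=3em]
\item[(v)] $\Rl$ coincides with $\approx$. All weights over $\Sigma(C_1)$ are one or two, and the vertices of weight two form the edge relation of a graph $\Delta\models\theta$ on $C_1$.
\item[(vi)] Over $\Sigma(C_1)$, $\Sym$ entails $\Rl$.
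\end{enumerate}
Suppose a relational $\M$ obeys all six. By Lemma \ref{lem:force}, any symmetry of $\Delta$ is induced by a symmetry of $\Q$ which preserves weights, and so by a symmetry of $\M$. By (vi), $\Delta$ is rigid.

Conversely, let $\Delta\models\theta$ be rigid, with domain $C_1$. Let $C_0$ be a countably infinite set, disjoint from $C_1$, and fix $e\in\Sigma(C_0)$. Weight $\vec\Sigma(C_0)\sqcup\vec\Sigma(C_1)$ according to (v) on the second component, and give the orbits of $\tau_e$ on the first component distinct finite weights greater than two. Enlarging $C_0$ to the size of $C_1$ gives an elementary extension of the quotient in which the components can be exchanged. So (i) holds, and $\not\Np$ is adjacency. By the count of common neighbours, no transposition of two vertices is a symmetry, so $\Rl$ is $\approx$. This gives (ii) and (v), and (iii) is clear. The symmetries induce just the identity and $\tau_e$ on the vertices, giving (iv) and (vi).

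\emph{Arbitrary signatures.} Now functions might stop a symmetry of $\Q$ from lifting to $\M$. So I use $\Rm$ to express rigidity, and $\Ym$ to certify that $\Rl$-classes have the same size. Call $u\in\Sigma(C_1)$ \emph{full} if it meets every $\Ym$-class that has a member over $\Sigma(C_1)$. Replace (v) and (vi) with:
\begin{enumerate}[leftmargin=3em]
\item[(v$'$)] Within each $u\in\Sigma(C_1)$, $\Ym$ coincides with $\approx$. Any two vertices of $\Sigma(C_1)$ which are not full meet the same $\Ym$-classes. The full vertices form the edge relation of a graph $\Delta\models\theta$ on $C_1$.
\item[(vi$'$)] Over $\Sigma(C_1)$, $\Rm$ entails $\Rl$.
\end{enumerate}
Given (v$'$), the number of $\approx$-classes in $u$ depends only on whether $u$ is full. So Lemma \ref{lem:force} applies to every symmetry of $\Delta$, and (vi$'$) makes $\Delta$ rigid.

Conversely, take $\Delta$, $C_0$ and $e$ as before, and a countable dense $D\subseteq2^\omega$. In $\vec\Sigma(C_0)\sqcup\vec\Sigma(C_1)$, replace $u$ by $\{u\}\times2^\omega$ if $u$ is an edge of $\Delta$, and by $\{u\}\times D$ otherwise. Call the resulting set $Q$. Let $M=Q\times\{0,1\}$, with the arrow pulled back, and with a predicate $E$ for having the same $Q$-coordinate. To \emph{mark} a set $P\subseteq Q$, add the function which switches the two copies of each member of $P$ and fixes the rest. For each $n$, mark the set of $(u,z)$ with $u\in\Sigma(C_1)$ and $z(n)=1$. For each orbit of $\tau_e$ on $\Sigma(C_0)$, mark the set of points over it.

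Then $\approx$ is $E$, and the functions all become the identity on the quotient. We obtain (i) and (ii) as before, now also enlarging each copy of $D$ to $2^\omega$; the $\Rl$-classes are the sets lying over the vertices. Again (iii) is clear. A symmetry of $\Q$ preserves the cardinalities of the $\Rl$-classes, and hence preserves $\Delta$, which has at least one edge. So it fixes every vertex of $\Sigma(C_1)$. This gives (vi$'$) and, with the marks over $\Sigma(C_0)$, it gives (iv).

For (v$'$), it suffices to show that $(u,z,i)\Ym(u',z',i')$ iff $z=z'$, whenever $u,u'\in\Sigma(C_1)$. Using identity, each marked set is definable; so the condition is necessary. Conversely, any one formula mentions finitely many marks, and these divide the $E$-classes over each vertex of $\Sigma(C_1)$ into the same finitely many kinds, each of them infinite. Enlarging all these sets to the size of the continuum gives an elementary extension of the relevant reduct. There, if $z=z'$, a symmetry sends $(u,z,i)$ to $(u',z',i')$.
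\end{proof}

As is well known, there is a second-order sentence which is valid iff the Continuum Hypothesis holds. Since the reduction above is explicit, it yields a first-order sentence about the twelve grades which, provably in ZFC, is obeyed by every structure iff the Continuum Hypothesis holds.

\section{Concluding remarks}
For arbitrary signatures, the laws of discrimination are few. To the known entailments and equivalence properties we need add only a principle of substitution, (G3), and one law about four objects, (G4). Every pattern which respects these occurs. Relational signatures, although usually treated as the simpler case, have the more intricate laws. In a relational structure, whatever identity adds to the identity-free language must be carried by the weights, and information about weights can travel along chains of any length. (I have characterised only the finite patterns in this case, since these determine the laws.)

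Beyond the laws, no comparable classification is possible. Entailment between two laws is already undecidable, and a complete first-order theory of the grades would decide every question of second-order validity.

\end{document}
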